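\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\s{\sigma}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\CM{\mathcal M}
\def\CL{\mathcal L}
\def\CP{\mathcal P}
\def\sd{\mathbin{\triangle}}

\title[Return times in sets with arbitrary boundary]{Large deviations for return times in Borel sets with arbitrary boundary for Axiom A diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove large deviations for the successive return times into a Borel set, for equilibrium states of Axiom A diffeomorphisms, with no assumption on the boundary of the set. The boundary conditions of Leplaideur and Saussol are replaced by weaker, measure-theoretic ones. In particular, every set which is approximated in measure by unions of cylinders at an exponential rate has an analytic rate function near the average. We then determine exactly which conditions on the boundary and on the rate of approximation force a Large Deviations Principle near the average. A boundary of small pressure is not one of them: it is the exact boundary condition for the existence of the cumulant generating function near zero.
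\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an ergodic invariant probability of a dynamical system and let $A$ have positive measure. The time $r_A^n$ of the $n$th visit to $A$ is almost surely equivalent to $n/\mu(A)$. The probability of observing another speed $u>0$ is described by the \emph{rate function}
\[
\Phi_A(u)=\begin{cases}
\lim_n\frac1n\log\mu\{r_A^n\le nu\}&\text{if }u\le1/\mu(A),\\[2pt]
\lim_n\frac1n\log\mu\{r_A^n\ge nu\}&\text{if }u\ge1/\mu(A),
\end{cases}
\]
when the limit exists in $[-\infty,0]$. We say that $A$ satisfies the Large Deviations Principle (LDP) \emph{near the average} if $\Phi_A(u)$ exists for all $u\ne1/\mu(A)$ close to $1/\mu(A)$. A related object is the \emph{cumulant generating function}
\[
\Psi_A(\alpha)=\lim_n\frac1n\log\int e^{\alpha r_A^n}\,d\mu .
\]
In good cases the two are linked by
\begin{equation}\label{legendre}
\Phi_A(u)=\inf_\alpha\{\Psi_A(\alpha)-\alpha u\}.
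\end{equation}

For equilibrium states of Axiom A diffeomorphisms, Chazottes and Leplaideur \cite{CL} treated the cylinders of a Markov partition. Leplaideur and Saussol \cite{LS} passed to Borel sets by squeezing $A$ between two unions of cylinders. They obtained the LDP on the whole range if no invariant measure charges $\partial A$, and a local result if $\partial A$ does not have full pressure. Other results on large deviations in hyperbolic systems also require pointwise regularity: H\"older observables in \cite{RY}, piecewise smooth boundaries in \cite{BS}. On the negative side, the LDP is known to fail for some bounded functions of countable Markov chains \cite{BSm,BD}.

The functions $\Phi_A$ and $\Psi_A$ only depend on $A$ up to null sets, and most Borel sets have no representative with a small boundary. Our first theorem extends the results of \cite{LS} to sets whose boundary may be arbitrarily large. The squeezing argument is then unavailable. We use instead an approximation in capacity, at a scale which depends on the orbit. Our second theorem gives necessary and sufficient conditions. It also shows that the local statement of \cite{LS} needs a correction (Remark~\ref{rem-LS}). As in \cite{LS}, we work in the symbolic model and then return to the manifold.

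\section{Statements}

Let $(\Sigma,\s)$ be a two-sided mixing subshift of finite type on $N\ge2$ symbols. We fix a H\"older potential $\phi$, with topological pressure $\CP_\phi$ and equilibrium state $\mu$. The set of invariant probabilities is $\CM$, and $\max(E)=\sup_{\nu\in\CM}\nu(E)$. The pressure of a closed set $K$, in the sense of \cite{LS}, is
\[
\widetilde\CP_\phi(K)=\sup\Big\{h_\nu(\s)+\int\phi\,d\nu:\ \nu\text{ ergodic},\ \nu(K)>0\Big\}.
\]
It equals $-\infty$ exactly when $\max(K)=0$. We write
\[
S_n^E(x)=\#\{0\le k<n:\s^kx\in E\},
\]
and $r^n_E(x)$ is the $n$th positive integer $k$ such that $\s^kx\in E$.

A \emph{cylinder} $Z$ is obtained by prescribing the coordinates on a finite interval containing $0$, called its support. Its length is $|Z|$. A set has \emph{depth at most $m$} if it is a union of cylinders with support $[-m,m]$. The sets of finite depth are the clopen sets. The error of approximation of a Borel set $A$ is
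\[
e_m(A)=\min\{\mu(A\sd B):B\text{ has depth at most }m\}.
\]

We need a second way to measure the distance to clopen sets. Let $\gamma>0$. A set $U$ has \emph{$\gamma$-weight at most $w$} if it is a countable union of cylinders $Z_i$ with $\sum_i\mu(Z_i)e^{\gamma|Z_i|}\le w$. This is a Hausdorff content of the type used in \cite{PP}. Let $\|E\|_\gamma$ be the infimum of the $\eps>0$ such that $E\subset U\cup F$ up to a $\mu$-null set, where $U$ has $\gamma$-weight at most $\eps$, and $F$ is a Borel set with
\[
\mu\{S_n^F\ge\eps n\}\le e^{-n/\eps}\quad\text{for all large }n.
\]
This quantity is non-decreasing in $\gamma$, and $\mu(E)\le2\|E\|_\gamma$. We set
\[
\gamma(A)=\sup\Big\{\gamma>0:\ \inf_{B\text{ clopen}}\|A\sd B\|_\gamma=0\Big\}\in[0,\infty],
\]
with $\sup\emptyset=0$. Thus $\gamma(A)>0$ is a quasi-continuity property of $\one_A$.

\begin{proposition}\label{prop-gamma}
For every Borel set $A$ we have $\gamma(A)\ge\CP_\phi-\widetilde\CP_\phi(\partial A)$. If $e_m(A)=O(e^{-\theta m})$, then $\gamma(A)\ge\theta/2$.
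\end{proposition}

The two hypotheses of \cite{LS} are therefore special cases of the first two hypotheses below.

\begin{theorem}\label{th1}
Let $A\subset\Sigma$ be a Borel set with $0<\mu(A)<1$.
\begin{enumerate}
\item If $\gamma(A)=\infty$, the LDP holds on the whole range. That is, there are $0\le s_-\le\mu(A)\le s_+\le1$ such that $\Phi_A$ exists and is finite on $(1/s_+,1/s_-)$, and equals $-\infty$ outside $[1/s_+,1/s_-]$.
\item If $\gamma(A)>0$, then $\Psi_A$ exists on an interval $(\alpha_-,\alpha_+)\ni0$ and $\Psi_A'(0)=1/\mu(A)$. For every $u$ strictly between the extreme slopes of $\Psi_A$ on this interval, $\Phi_A(u)$ exists and satisfies \eqref{legendre}.
\item If $e_m(A)$ decays exponentially, then $A$ satisfies the LDP near the average. Moreover $\Psi_A$ is analytic near $0$, $\Psi_A''(0)>0$, and $\Phi_A$ is analytic near $1/\mu(A)$.
\end{enumerate}
\end{theorem}

In the converse, $A$ ranges over the Borel sets with $0<\mu(A)<1$.

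\begin{theorem}\label{th2}
Let $K\subset\Sigma$ be closed and let $(a_m)$ be positive and non-increasing.
\begin{enumerate}
\item All the sets $A$ with $\partial A\subset K$ and $e_m(A)=O(a_m)$ satisfy the LDP near the average if and only if
\[
\max(K)=0\qquad\text{or}\qquad\limsup_m\frac1m\log a_m<0 .
\]
If both conditions fail, there are an open set $A$ in this class and $u_0<1/\mu(A)$ such that $\Phi_A(u)$ exists for no $u\in(u_0,1/\mu(A))$.
\item The function $\Psi_A$ exists near $0$ for all the sets $A$ with $\partial A\subset K$ if and only if $\widetilde\CP_\phi(K)<\CP_\phi$.
\end{enumerate}
\end{theorem}

With $K=\Sigma$, we see that no slower rate can replace the exponential one in Theorem~\ref{th1}(3). With $a_m=1$, we see that $\max(K)=0$ is the only condition on the location of the boundary which forces the LDP, globally or locally. These criteria concern classes of sets. We do not claim that $\gamma(A)>0$ is necessary for an individual set.

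\begin{remark}\label{rem-LS}
Statement (2) of the theorem in \cite{LS} asserts the LDP near the average whenever $\widetilde\CP_\phi(\partial A)<\CP_\phi$. Theorem~\ref{th2}, with $K$ a single periodic point, contradicts this assertion. The proof in \cite{LS} gives the existence of $\Psi_A$ near $0$, and of $\Phi_A$ between the extreme slopes of $\Psi_A$. The missing point is that $1/\mu(A)$ may itself be an extreme slope.
\end{remark}

\begin{example}
Around the points of a dense sequence of non-periodic points, choose cylinders $Z_j$ so small that $\mu(Z_j)\le e^{-j^3}$ and that two visits to $Z_j$ are at least $2^j/\eps$ apart ($j\ge1$). The open dense set $A=\bigcup_jZ_j$ has measure at most $\eps$, and every set equal to it almost everywhere has a boundary of measure at least $1-\eps$. For $F=\bigcup_{j>J}Z_j$ we have $S_n^F\le\eps2^{-J}n+\sqrt n$ outside a set of measure at most $n\sum_{j>\sqrt n}e^{-j^3}$. Hence $\gamma(A)=\infty$, and the LDP holds on the whole range.
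\end{example}

On the manifold, the hypothesis of Theorem~\ref{th1}(3) follows from a simple condition.

\begin{proposition}\label{prop-mfd}
Let $\mu$ be the equilibrium state of a H\"older potential on a mixing basic set of an Axiom A diffeomorphism, and let $0<\mu(V)<1$. Suppose that for some $a,c>0$ and every small $\eps$ there is a $(c/\eps)$-Lipschitz function $g_\eps$ with $\int|\one_V-g_\eps|\,d\mu\le c\eps^a$. Then $V$ satisfies the LDP near the average, with an analytic rate function.
\end{proposition}

This covers the hypothesis of \cite[Proposition 1]{LS}, namely that the $\eps$-neighborhood of $\partial V$ has measure $O(\eps^a)$. It also covers much rougher sets.

\begin{example}
Take a $C^2$ volume preserving Anosov diffeomorphism of a closed connected manifold of dimension $d$. If
\[
\iint\frac{|\one_V(y)-\one_V(z)|}{\operatorname{dist}(y,z)^{d+a}}\,dy\,dz<\infty\quad\text{for some }a>0,
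\]
then the mollifications of $\one_V$ satisfy the hypothesis of Proposition~\ref{prop-mfd}. This includes all sets of finite perimeter, for instance dense unions of balls with $\sum_ir_i^{d-1}<\infty$.
\end{example}

\textit{Outline of the proofs.} Section~\ref{sec-prelim} collects the facts that we use about clopen sets. In Section~\ref{sec-exist} we prove the two propositions and the first two statements of Theorem~\ref{th1}. The third one is proved in Section~\ref{sec-analytic}. Section~\ref{sec-nec} contains the proof of Theorem~\ref{th2}.

\section{Large deviations for visits to clopen sets}\label{sec-prelim}

\subsection{Thermodynamic formalism}
For an admissible word $W$, let $[W]$ be the corresponding cylinder with support $[0,|W|)$. The following facts are classical \cite{Bow,PaPo}. There are $C,c>0$ such that $\mu[W]\le Ce^{-c|W|}$ and
\begin{equation}\label{mix}
|\mu(E\cap E')-\mu(E)\mu(E')|\le Ce^{-cg}\mu(E)\mu(E')
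\end{equation}
whenever $g\ge0$, $E$ depends on the coordinates $<k$, and $E'$ depends on the coordinates $\ge k+g$. We fix $g_0$ with $Ce^{-cg_0}\le1/2$. The letters $C,c$ denote positive constants which may change.

For $\nu\in\CM$ set $I(\nu)=\CP_\phi-h_\nu(\s)-\int\phi\,d\nu$. This function is bounded and lower semi-continuous, respects the ergodic decomposition, and vanishes only at $\mu$. Under $\mu$, the empirical measures $\frac1n\sum_{k<n}\delta_{\s^kx}$ satisfy the large deviations upper bound on closed sets and lower bound on open sets, with rate $I$ on $\CM$ and $+\infty$ elsewhere \cite{OP,Kif}. We call this the level-2 principle.

For a Borel set $E$ we put
\[
p_E(t)=\lim_n\frac1n\log\int e^{tS_n^E}d\mu
\]
when the limit exists. This function is convex and $1$-Lipschitz, and $p_E(t)\ge t\mu(E)$. If $B$ is clopen, then $p_B$ is real analytic on $\mathbb R$, with
\[
p_B(t)=\sup_{\nu\in\CM}\{t\nu(B)-I(\nu)\},\qquad p_B'(0)=\mu(B),\qquad p_B''(0)=\sum_{k\in\mathbb Z}\operatorname{Cov}(\one_B,\one_B\circ\s^k).
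\]
Let $\mu_{n,t}^B$ be the probability proportional to $e^{tS_n^B}\mu$. By the exponential Markov inequality, $S_n^B/n\to p_B'(t)$ in $\mu^B_{n,t}$-probability. We also recall that $\sup_xS_n^B(x)/n\to\max(B)$.

If upper semi-continuous functions on the compact set $\CM$ decrease to a limit, their suprema tend to the supremum of the limit. In particular $\max(H_j)\to\max(\bigcap_jH_j)$ for decreasing compact sets $H_j$. So $\max(Z)$ is small when $Z$ is a small cylinder around a non-periodic point.

\subsection{From visits to return times}
We have $\{r_A^n\le T\}=\s^{-1}\{S_T^A\ge n\}$. Hence, if $s<1/u<s'$, if $n$ is large and if $|T-nu|\le u+1$, then
\begin{equation}\label{convert}
\begin{aligned}
\mu\{S_T^A\ge s'T\}&\le\mu\{r_A^n\le nu\}\le\mu\{S_T^A\ge sT\},\\
\mu\{S_T^A\le sT\}&\le\mu\{r_A^n\ge nu\}\le\mu\{S_T^A\le s'T\}.
\end{aligned}
\end{equation}
Also $\{r_A^n=T\}\subset\s^{-1}\{S_T^A=n\}$, which gives $\int e^{\alpha r_A^n}d\mu\le e^{-tn}\sum_Te^{\alpha T}\int e^{tS_T^A}d\mu$ when $\mu(A)>0$. Therefore
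\begin{equation}\label{chernoff}
p_A(t)<-\alpha\quad\Longrightarrow\quad\limsup_n\frac1n\log\int e^{\alpha r_A^n}d\mu\le-t .
\end{equation}
This passage from a counting process to its inverse is standard; see \cite{GW}.

\section{Existence of the cumulant generating function and of the rate function}\label{sec-exist}

\subsection{Checking the hypotheses}

\begin{proof}[Proof of Proposition~\ref{prop-gamma}]
Let $0<\gamma<\gamma'<\CP_\phi-\widetilde\CP_\phi(\partial A)$ and $\eps>0$. Call \emph{box} a set of probabilities defined by requiring the mass of each $[W]$, for the words of some length $r$, to lie in an open interval with rational endpoints. By lower semi-continuity, $\{\nu\in\CM:I(\nu)>\gamma'\}$ is covered by countably many boxes $O_i$ on whose closures $\inf I>\gamma'$.

Let $U_{i,n}$ be the set of points whose $n$th empirical measure is in $O_i$. It is a union of cylinders of length $n+r_i$, where $r_i$ is the length attached to $O_i$. By the level-2 principle, $\mu(U_{i,n})\le e^{-\gamma'n}$ for large $n$. If the integers $n_i$ are large enough, the open set $U=\bigcup_i\bigcup_{n\ge n_i}U_{i,n}$ thus has $\gamma$-weight at most $\eps$.

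The set $U$ contains the generic points of every ergodic measure which charges $\partial A$. So no invariant measure charges the compact set $\partial A\setminus U$, and this set has a clopen neighborhood $F$ with $\max(F)<\eps$. Then $S_n^F<\eps n$ everywhere for large $n$. Let $D_m$ be the union of the cylinders with support $[-m,m]$ which meet both $A$ and its complement. These compact sets decrease to $\partial A$, so $D_m\subset U\cup F$ for large $m$. The set $B=A\setminus D_m$ is clopen and $\|A\sd B\|_\gamma\le\eps$.

Suppose now that $e_m(A)=O(e^{-\theta m})$. Let $A_m$ realize $e_m(A)$ and put
\begin{equation}\label{Em}
E_m=A_m\sd A_{m-1},\qquad\text{so that}\quad\mu(E_m)\le Ce^{-\theta m}.
\end{equation}
By Borel--Cantelli, $A\sd A_M\subset\bigcup_{m>M}E_m$ up to a null set. This union has $\gamma$-weight at most $C\sum_{m>M}e^{-\theta m+\gamma(2m+1)}$. Hence $\|A\sd A_M\|_\gamma\to0$ for $\gamma<\theta/2$.
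\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mfd}]
Let $\pi$ be the coding map of a Markov partition and $A=\pi^{-1}V$. The image of a cylinder with support $[-m,m]$ has diameter at most $Ce^{-cm}$. On each such cylinder, replace $g_\eps\circ\pi$ by one of its values. The set where the new function exceeds $1/2$ shows that $e_m(A)\le C(\eps^a+e^{-cm}/\eps)$. Take $\eps=e^{-cm/2}$ and apply Theorem~\ref{th1}(3).
\end{proof}

\subsection{Perturbation of one clopen set}
We use the following covering fact. Given finitely many intervals, a minimal subfamily with the same union splits into two families of pairwise disjoint intervals: order its members by their left ends and take every other one.

\begin{lemma}\label{lem-key}
Let $B$ be clopen and $\gamma>0$. There is a constant $C(B)$, depending also on $\gamma$, with the following property. If $U$ has $\gamma$-weight at most $w$, if $B'$ is a Borel set with $B'\sd B\subset U$, and if $\delta\ge0$ and $|t|+\delta\le\gamma/2$, then for all $n$
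\[
\int\exp\big(tS_n^{B'}+\delta S_n^U\big)\,d\mu\le C(B)\,e^{np_B(t)}\,(1+C(B)w)^n .
\]
\end{lemma}

\begin{proof}
In this proof the constants depend on $B$ and $\gamma$ but not on $t$. Put $p=p_B(t)$ and $Y_r=\sum_{|W|=r}\mu[W]\sup_{[W]}e^{tS_r^B}$. The oscillation of $S_r^B$ on $[W]$ is bounded, so \eqref{mix} gives $Y_{r+g_0+r'}\ge cY_rY_{r'}$. By Fekete's lemma,
\begin{equation}\label{Yr}
Y_r\le Ce^{rp}.
\end{equation}

Fix $x$. For each $k\in[0,n)$ with $\s^kx\in U$, choose a cylinder $Z\ni\s^kx$ in the family defining $U$, and consider its support translated by $k$. Let $G$ be the union of these intervals. Among them we can find pairwise disjoint ones, given by $(k_1,Z_1),\dots,(k_q,Z_q)$, such that $\sum_i|Z_i|\ge\#G/2$. Let $X$ be what remains of $[0,n)$ when these $q$ intervals are removed.

For $k\in[0,n)\setminus G$ we have $k\in X$ and $\one_{B'}(\s^kx)=\one_B(\s^kx)$. Since $p$ lies between $0$ and $t$, both $|t\one_{B'}-p|$ and $|t\one_{B'}-t\one_B|$ are at most $|t|$. Also $S_n^U(x)\le\#G$. Consequently
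\[
tS_n^{B'}(x)+\delta S_n^U(x)-np\le\sum_{k\in X}\big(t\one_B(\s^kx)-p\big)+\gamma\sum_i|Z_i| .
\]

Now fix the data $(k_i,Z_i)_{i\le q}$. The set $X$ consists of at most $q+1$ intervals. Apply \eqref{mix} with $g=0$ at the at most $2q$ junctions, and \eqref{Yr} on each interval of $X$. The integral over $\bigcap_i\s^{-k_i}Z_i$ of the exponential of the right hand side is then at most $C^{q+1}\prod_i\mu(Z_i)e^{\gamma|Z_i|}$. The $k_i$ are distinct elements of $[0,n)$, so the sum over all data is at most $C\sum_q\binom nq(Cw)^q$.
\end{proof}

\subsection{Choosing the scale along the orbit}
Lemma~\ref{lem-key} cannot be applied directly to $B'=A$, because $C(B)$ may be much larger than $1/\|A\sd B\|_\gamma$. We overcome this by using many approximations at once.

\begin{proposition}\label{prop-scale}
Let $B_j$ be clopen sets with $\|A\sd B_j\|_\gamma\to0$. Let $0<t_1<\gamma/2$ and $\kappa>0$. For all large $j$ and all $|t|\le t_1$,
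\begin{gather}
\limsup_n\frac1n\log\int e^{tS_n^A}d\mu\le p_{B_j}(t)+\kappa,\label{upper}\\
\lim_n\mu_{n,t}^{B_j}\{S_n^{A\sd B_j}>\kappa n\}=0.\label{few}
\end{gather}
\end{proposition}

\begin{proof}
It is enough to find one suitable index in any given subsequence. By Ascoli's theorem we may assume that $p_{B_j}$ converges uniformly on $[-t_1,t_1]$. Let $Q>\gamma$ be a large integer, $\eta=1/Q$ and $\delta=\gamma/2-t_1$. All inclusions below hold up to null sets.

We select successively $Q+1$ members of the sequence, renamed $B_1,\dots,B_{Q+1}$, with coverings $A\sd B_j\subset U_j\cup F_j$ as in the definition of $\|\cdot\|_\gamma$. Put $V_j=U_j\cup\dots\cup U_{Q+1}$ and $F=\bigcup_jF_j$. Taking each member far enough after the previous ones, we ensure that:
\begin{itemize}
\item the functions $p_{B_j}$ are within $\eta$ of each other on $[-t_1,t_1]$;
\item $V_{j+1}$ has $\gamma$-weight at most $\eta/C(B_j)$, for $j\le Q$;
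\item $\mu\{S_n^F\ge\eta n\}\le e^{-Qn}$ for large $n$.
\end{itemize}
We show that $B=B_{Q+1}$ is suitable.

Let $A'$ be either $A$ or $B$. In both cases $A'\sd B_j\subset V_j\cup F$ for $j\le Q$. Let $B_j'$ coincide with $A'$ on $V_{j+1}$ and with $B_j$ elsewhere. Then
\[
B_j'\sd B_j\subset V_{j+1},\qquad A'\sd B_j'\subset(V_j\setminus V_{j+1})\cup F .
\]
The $Q$ sets $V_j\setminus V_{j+1}$ are disjoint. So for each $x$ and $n$, one of them is visited at most $\eta n$ times before time $n$. For this $j$, and if $S_n^F(x)<\eta n$, we have at the point $x$
\[
tS_n^{A'}+\delta S_n^{U_{Q+1}}\le tS_n^{B_j'}+\delta S_n^{V_{j+1}}+\gamma\eta n .
\]
We exponentiate, sum over $j\le Q$, and apply Lemma~\ref{lem-key} to each $B_j$. The set $\{S_n^F\ge\eta n\}$ contributes at most $e^{(\gamma/2-Q)n}\le e^{np_B(t)}$. We obtain
\[
\limsup_n\frac1n\log\int\exp\big(tS_n^{A'}+\delta S_n^{U_{Q+1}}\big)d\mu\le p_B(t)+(2+\gamma)\eta .
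\]
With $A'=A$ this gives \eqref{upper} for large $Q$. With $A'=B$ and Markov's inequality, it gives $\mu_{n,t}^B\{S_n^{U_{Q+1}}>\kappa n/2\}\to0$ as soon as $(2+\gamma)\eta<\delta\kappa/2$. Finally $\mu^B_{n,t}\{S_n^F\ge\eta n\}\le e^{(\gamma-Q)n}\to0$. This proves \eqref{few} when $\eta\le\kappa/2$.
\end{proof}

\subsection{Proof of the first two statements of Theorem~\ref{th1}}
Assume $\gamma(A)>0$. Choose clopen sets with $\|A\sd B_j\|_\gamma\to0$ for every $\gamma<\gamma(A)$, and let $t_1<\gamma(A)/2$.

\emph{Existence of $p_A$.} By \eqref{few}, $\liminf_n\frac1n\log\int e^{tS_n^A}d\mu\ge p_{B_j}(t)-|t|\kappa$. Together with \eqref{upper}, this shows that $p_A$ exists and that
\begin{equation}\label{conv}
p_{B_j}\to p_A\quad\text{uniformly on }[-t_1,t_1].
\end{equation}
The same argument gives \eqref{conv} for any sequence and any $t_1$ as in Proposition~\ref{prop-scale}. Next, $S_n^{B_j}/n$ concentrates at $p_{B_j}'(t)$ under $\mu_{n,t}^{B_j}$. So \eqref{few} and a change of measure give, for all large $j$ and all $|t|\le t_1$,
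\begin{equation}\label{local}
\liminf_n\frac1n\log\mu\big\{|S_n^A/n-s|\le2\kappa\big\}\ge p_{B_j}(t)-ts,\qquad\text{where }s=p_{B_j}'(t).
\end{equation}

\emph{The rate function.} Let $0<t_0\le\gamma(A)/2$. Let $s_-\le\mu(A)\le s_+$ be the extreme slopes of $p_A$ on $(-t_0,t_0)$, and put
\[
J(s)=\sup_{|t|<t_0}\{ts-p_A(t)\}.
\]
This function vanishes at $\mu(A)$, and it is finite and continuous on $(s_-,s_+)$. Since $p_A(t)\ge t\mu(A)$, the supremum can be restricted to the $t$ which have the sign of $s-\mu(A)$. The exponential Markov inequality then bounds by $-J(s)$ the upper exponential rate of $\mu\{S_n^A\ge sn\}$ for $s\ge\mu(A)$, and that of $\mu\{S_n^A\le sn\}$ for $s\le\mu(A)$.

Let $s\in(s_-,s_+)$. Choose $t_1<t_0$ such that $p_A$ is differentiable at $\pm t_1$ and $p_A'(-t_1)<s<p_A'(t_1)$. By convexity and \eqref{conv}, for large $j$ the equation $p_{B_j}'(t)=s$ has a solution in $[-t_1,t_1]$. By \eqref{local}, the probability that $S_n^A/n$ lies in any given neighborhood of $s$ has lower exponential rate at least $-J(s)$. The continuity of $J$ and \eqref{convert} now yield
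\begin{equation}\label{Phi}
\Phi_A(u)=-uJ(1/u)=\inf_{|t|<t_0}\{up_A(t)-t\}\qquad\text{for }1/u\in(s_-,s_+).
\end{equation}
If $\gamma(A)=\infty$ we take $t_0=\infty$. Then $J=+\infty$ outside $[s_-,s_+]$, and the upper bound gives $\Phi_A(u)=-\infty$ for the corresponding $u$. This proves statement (1).

\emph{The slope at zero.} Fix $0<\gamma<\gamma(A)$. Let $B$ be clopen with $A\sd B\subset U\cup F$ as in the definition of $\|\cdot\|_\gamma$, for a small $\eps$. Lemma~\ref{lem-key}, applied to the empty set, gives $\int e^{\gamma S_n^U/2}d\mu\le C(1+C\eps)^n$ with $C$ independent of $\eps$. We have $tS_n^A\le tS_n^B+|t|S_n^U+|t|S_n^F$. By the inequalities of H\"older and Jensen, for small $t$,
\[
t\mu(A)\le p_A(t)\le\tfrac13p_B(3t)+(2C/\gamma+1)\eps|t| .
\]
Since $p_B'(0)=\mu(B)$ is within $2\eps$ of $\mu(A)$, we get $p_A'(0)=\mu(A)$. We can therefore choose $t_0$ such that $s_->0$.

\emph{The cumulant generating function.} Let $|t|<t_0$ and $\alpha=-p_A(t)$. As $p_A$ is strictly increasing, \eqref{chernoff} applied to $t'\uparrow t$ bounds the upper rate of $\int e^{\alpha r_A^n}d\mu$ by $-t$.

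For the lower bound we use \eqref{local} at a time $T$. Note that $s=p'_{B_j}(t)\ge s_-/2$ for large $j$. If $\alpha\le0$ take $T=\lceil n/(s-2\kappa)\rceil$; then $r_A^n\le T$ on the preimage by $\s$ of the event in \eqref{local}. If $\alpha>0$ take $T=\lfloor n/(s+3\kappa)\rfloor$; then $r_A^n>T$ there. In both cases
\[
\int e^{\alpha r_A^n}d\mu\ge\exp\big(T(p_{B_j}(t)-p_A(t)-ts-o(1))\big).
\]
We let $n\to\infty$, then $j\to\infty$, then $\kappa\to0$, and obtain
\begin{equation}\label{Psi}
\Psi_A(-p_A(t))=-t\qquad(|t|<t_0).
\end{equation}
The slopes of $\Psi_A$ are thus the inverses of those of $p_A$, and \eqref{Phi} becomes \eqref{legendre}. This proves statement (2). \qed

\section{Analyticity in the case of an exponential approximation}\label{sec-analytic}

We prove Theorem~\ref{th1}(3), keeping the notation \eqref{Em}. By \eqref{Phi} and \eqref{Psi}, it is enough to show that $p_A$ is analytic near $0$ and that $p_A''(0)>0$.

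\begin{proposition}\label{prop-disc}
There is $\delta>0$ such that, for every $M$, the function $p_{A_M}$ extends holomorphically to the disc $|t|<\delta$, with modulus at most $1$.
\end{proposition}

The proof combines a one-dimensional cluster expansion with an operator renewal equation of the kind introduced in \cite{Sar}. We fix $M$ and replace $A_m$ by $A_M$ for $m>M$. The bound \eqref{Em} is preserved, and no constant below depends on $M$.

\subsection{Expansion into connected terms}
For a word $W$ and $x\in[W]$, set
\[
H(W)=\sum_{0\le k<|W|}\one_{A_{r(k)}}(\s^kx),\qquad r(k)=\min(k,|W|-1-k).
\]
This number depends only on $W$, and differs from $S_{|W|}^{A_M}(x)$ by at most $2M$. We call $r(k)$ the radius used at $k$.

Let $\ell$ be an even integer and $|W|=n\ell$. For $0<i<n$, the \emph{cut} $i$ is the point $i\ell-\frac12$. A set $\Gamma$ of cuts divides $W$ into pieces, and we let $H_\Gamma(W)$ be the sum of $H$ over these pieces. For complex $t$ define
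\[
f(W)=\sum_\Gamma(-1)^{\#\Gamma}e^{tH_\Gamma(W)} .
\]
The product of $f$ over the pieces of $\Gamma$ equals $\sum_{\Gamma'\supset\Gamma}(-1)^{\#(\Gamma'\setminus\Gamma)}e^{tH_{\Gamma'}(W)}$. Summing over $\Gamma$, we get
\begin{equation}\label{mobius}
e^{tH(W)}=\sum_\Gamma\ \prod_{W'\text{ piece of }\Gamma}f(W').
\end{equation}

\begin{lemma}\label{lem-cluster}
Let $0<\eta<1$. If $\ell$ is large enough and $e^{|t|\ell}-1\le\eta$, then
\[
\sum_{|W|=n\ell}|f(W)|\,\mu[W]\le4^n\eta^{n-1}\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
Let $x\in[W]$. Call an interval $[k-m,k+m]\subset[0,n\ell-1]$ \emph{active} if $m>\ell/2$ and $\s^kx\in E_m$. This depends only on $W$. A cut is \emph{bad} if it lies in an active interval, and good otherwise. Let $b$ be the number of bad cuts.

Let $i$ be a good cut and $i\notin\Gamma$. Adding $i$ to $\Gamma$ changes the radius $r$ used at $k$ into $\min(r,d)$, where $d=|k-i\ell+\frac12|-\frac12$. Since $i$ is good, $\s^kx\notin E_m$ whenever $\max(d,\ell/2)<m\le r$. If $d\ge\ell/2$, the term of index $k$ is therefore unchanged. For the $\ell$ positions with $d<\ell/2$ we have $r\ge\ell/2$, and the term changes from $\one_{A_{\ell/2}}(\s^kx)$ to $\one_{A_d}(\s^kx)$.

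So $\Delta_i=H_{\Gamma\cup\{i\}}(W)-H_\Gamma(W)$ does not depend on $\Gamma$, and $|\Delta_i|\le\ell$. Each good cut thus gives a factor $1-e^{t\Delta_i}$ in $f(W)$, and
\begin{equation}\label{fbound}
|f(W)|\le2^be^{|t|n\ell}\eta^{n-1-b}\le2^n\eta^{n-1}(2/\eta)^b .
\end{equation}

An active interval contains $2m+1>\ell$ integers, hence at most $2(2m+1)/\ell$ cuts. By the covering fact, there are disjoint active intervals with $\sum(2m+1)\ge b\ell/4$. Summing over all disjoint families and using \eqref{mix} and \eqref{Em}, we get
\[
\int e^{\theta\ell b/16}d\mu\le\Big(1+C\sum_{m>\ell/2}e^{-\theta m}e^{\theta(2m+1)/4}\Big)^{n\ell}\le2^n
\]
for large $\ell$. We may also assume $e^{\theta\ell/16}\ge2/\eta$. The lemma then follows from \eqref{fbound}.
\end{proof}

\subsection{The renewal equation}

\begin{proof}[Proof of Proposition~\ref{prop-disc}]
Let $\CL$ be the normalized transfer operator of $\mu$, acting on H\"older functions on the one-sided shift. We have $\CL^n\to\Pi$ in norm, where $\Pi h=\mu(h)\one$. By bounded distortion, the operators $\CL_Wh=\CL^{|W|}(\one_{[W]}h)$ satisfy $\|\CL_W\|\le C\mu[W]$. Moreover $\CL_{W'}\CL_W=\CL_{WW'}$, which is zero if $WW'$ is not admissible.

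Put $R_n=\sum_{|W|=n\ell}f(W)\CL_W$. By \eqref{mobius},
\[
y_n(t):=\sum_{|W|=n\ell}e^{tH(W)}\mu[W]=\sum_{n_1+\dots+n_k=n}\mu(R_{n_k}\cdots R_{n_1}\one).
\]
In the situation of Lemma~\ref{lem-cluster}, $\|R_1-\CL^\ell\|\le C\eta$ and $\|R_n\|\le C4^n\eta^{n-1}$. Choose $\eta$ small, then $\ell$ large, then $\delta$ with $e^{\delta\ell}-1\le\eta$. For $|z|<3$ and $|t|<\delta$ we obtain
\[
\sum_{n\ge1}z^nR_n=z\Pi+Q(z,t),\qquad Q\text{ holomorphic},\quad\|Q\|\le1/10 .
\]
The function $v(z,t)=1/\mu\big((1-Q)^{-1}\one\big)$ is holomorphic, and $|v-1|\le1/8$. Since $\Pi$ has rank one, for small $z$
\[
1+\sum_{n\ge1}y_n(t)z^n=\mu\big((1-z\Pi-Q)^{-1}\one\big)=\frac1{v(z,t)-z}.
\]
By Rouch\'e's theorem the denominator has exactly one zero $z(t)$ in $|z|<3$. It is simple, hence holomorphic in $t$, and $|z(t)-1|\le1/8$. For real $t$ it is real, by uniqueness, and it is the radius of convergence of the series. This radius is also $e^{-\ell p_{A_M}(t)}$. Thus $p_{A_M}(t)=-\ell^{-1}\log z(t)$.
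\end{proof}

\subsection{Strict convexity}
We saw that $\|A\sd A_M\|_\gamma\to0$ for $\gamma<\theta/2$. By \eqref{conv}, $p_{A_M}\to p_A$ on a real neighborhood of $0$. By Proposition~\ref{prop-disc} and Vitali's theorem, $p_A$ is analytic near $0$ and $p_{A_M}''(0)\to p_A''(0)$.

Approximating $A_M$ by $A_{\min(M,\lfloor|k|/3\rfloor)}$ and using \eqref{mix}, we find $|\operatorname{Cov}(\one_{A_M},\one_{A_M}\circ\s^k)|\le Ce^{-c|k|}$ uniformly in $M$. Hence
\[
p_A''(0)=\sum_{k\in\mathbb Z}\operatorname{Cov}(\one_A,\one_A\circ\s^k),\qquad\operatorname{Var}(S_n^A)=np_A''(0)+O(1).
\]
Suppose that $p_A''(0)=0$. The Birkhoff sums of $\one_A-\mu(A)$ are then bounded in $L^2$. By a classical result \cite{Leo}, $\one_A-\mu(A)=h-h\circ\s$ for some real $h\in L^2$. Since $\one_A$ takes integer values, $e^{2\pi ih}$ is an eigenfunction of $\s$ with eigenvalue $e^{2\pi i\mu(A)}\ne1$. This contradicts mixing, and Theorem~\ref{th1} is proved. \qed

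\begin{remark}
Statement (3) does not extend to the whole range. Take the fair coin on $\{0,1\}^{\mathbb Z}$ and $L_j=(2j)!$ for $j\ge1$. Let $A$ be the set of points for which the coordinate $0$ is one of the first $L_j/2$ zeros of a block $10^{L_j}1$, for some $j$. Then $e_m(A)\le\sum_{L\ge m}L2^{-L}$. For $n=L_j/2$ we have $\mu\{S_n^A=n\}\ge2^{-2n-2}$. For $n=jL_j$ we have $S_n^A\le n/2+L_j$ outside a set of measure at most $n\sum_{L\ge L_{j+1}}L2^{-L}$, which is superexponentially small in $n$. By \eqref{convert}, $\Phi_A(u)$ exists for no $u\in(1,2)$.
\end{remark}

\section{Necessity of the hypotheses}\label{sec-nec}

In both statements of Theorem~\ref{th2}, sufficiency follows from Proposition~\ref{prop-gamma} and Theorem~\ref{th1}. It remains to build the counterexamples. We denote by $K_j$ the union of the cylinders with support $[-j,j]$ which meet $K$.

\subsection{Two elementary modifications}
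The first one uses a Rokhlin tower. It produces a set which is small for every invariant measure, but which acts like a large set at one time scale.

\begin{lemma}\label{lem-tower}
Let $B,D$ be clopen, $\nu\in\CM$ and $\eta>0$. There are $b,c>0$ such that, for every large $n$, some $T\subset D$ of depth at most $bn$ satisfies $\mu(T)\le e^{-cn}$, $\max(T)\le\eta$ and
\[
\mu\big\{S_n^{B\cup T}\ge(\nu(B\cup D)-\eta)n\big\}\ge e^{-n(I(\nu)+\eta)} .
\]
\end{lemma}

\begin{proof}
Let $B$ and $D$ have depth at most $m$. The set $G=\{S_n^{B\cup D}\ge(\nu(B\cup D)-\eta)n\}$ depends on the coordinates $<n+m$. By the level-2 principle, $\mu(G)\ge e^{-n(I(\nu)+\eta/3)}$ for large $n$.

Let $\ell=\lceil\eta n/(3\log N)\rceil$ and $L=\lceil n/\eta\rceil$. If the word $x_0\dots x_{\ell-1}$ occurs again at position $k\ge1$, then $x_0\dots x_{k-1}$ determines the next $\ell$ symbols. By \eqref{mix}, this event has measure at most $Ce^{-c\ell}$. For large $n$ we have $LCe^{-c\ell}\le1/2$. So there is a word $W$ of length $\ell$ such that
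\[
E=\{x\in[W]:\s^kx\notin[W]\text{ for }1\le k\le L\}
\]
has measure at least $N^{-\ell}/2$. Two visits to $E$ are more than $L$ apart, so $\max(E)\le1/L$.

Put $h=n+m+g_0$ and $T=D\cap\bigcup_{0\le k<n}\s^{k-h}E$. Then $\max(T)\le n/L\le\eta$ and $\mu(T)\le n\mu[W]$, and the depth of $T$ is at most $h+L+\ell$. On $\s^{-h}E$ we have $S_n^{B\cup T}=S_n^{B\cup D}$. Finally $\mu(G\cap\s^{-h}E)\ge\mu(G)\mu(E)/2$ by \eqref{mix}.
\end{proof}

The second modification makes $\mu$ an almost maximizing measure.

\begin{lemma}\label{lem-sat}
Let $B,Z$ be disjoint clopen sets with $\max(B)<\mu(B\cup Z)$, and let $\eta>0$. There is $c>0$ such that, for every large $M$, some $R\subset Z$ of depth at most $M$ satisfies $\mu(R)\le e^{-cM}$ and
\[
\max(B')<\mu(B')+\eta,\qquad\text{where }B'=B\cup(Z\setminus R).
\]
\end{lemma}

\begin{proof}
Let $B$ and $Z$ have depth at most $m$. Put $s=\mu(B\cup Z)$, $L=M-m$ and
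\[
R=Z\cap\{S_L^{B\cup Z}>(s+\eta/3)L\}.
\]
The measure of $R$ is exponentially small in $M$. Since $\max(B)<s$, there is $C_0$ with $S_n^B\le sn+C_0$ for all $n$.

Follow an orbit. Whenever it enters $Z\setminus R$, set aside a block of length $L$ starting at that time, and resume after this block. Each block contains at most $(s+\eta/3)L$ visits to $B'$. Between the blocks, the visits to $B'$ are visits to $B$. Hence $\max(B')\le s+\eta/3+C_0/L$, while $\mu(B')=s-\mu(R)$.
\end{proof}

\subsection{Failure of the Large Deviations Principle near the average}
Assume that $\kappa=\nu(K)>0$ for some $\nu\in\CM$, and that $\limsup_m\frac1m\log a_m=0$. Call a clopen set \emph{$\eps$-thin} if, for some $M$, it has depth at most $M$ and measure at most $\eps a_M$. For all $c,\eps>0$ there are arbitrarily large $M$ with $e^{-cM}\le\eps a_M$. Therefore the sets $T$ and $R$ of the two lemmas can be chosen $\eps$-thin; for $T$, take $n=\lfloor M/b\rfloor$. So can arbitrarily small cylinders around any point.

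We construct increasing clopen sets $B_j$ and cylinders $Z_j$, disjoint from $B_j$, such that
\begin{equation}\label{induct}
\max(B_j)<\mu(B_j\cup Z_j),\qquad\max(B_j\cup Z_j)<\kappa/2 .
\end{equation}
We start with $B_0=\emptyset$ and any cylinder $Z_0$ with $\max(Z_0)<\kappa/2$. Given $B_j$ and $Z_j$, we make four choices in the following order.

\begin{enumerate}
\item[(a)] Take $n_j>j$ such that $S_{n_j}^{B_j\cup Z_j}\le(\max(B_j\cup Z_j)+2^{-j})n_j$ everywhere. Then take $\eps_j>0$ such that $\max(B_j\cup Z_j)+2\eps_j<\kappa/2$, and $\eps_j\le2^{-j}e^{-n_i^2}$ for all $i\le j$.
\item[(b)] By \eqref{induct}, $B_j\cup Z_j$ does not cover $K$. So the open set $K_j\setminus(B_j\cup Z_j)$ contains a non-periodic point. Take in this set an $\eps_j$-thin cylinder $Z_{j+1}$ with $\max(Z_{j+1})<\eps_j$. Put $\eta_j=\mu(Z_{j+1})/2$.
\item[(c)] By Lemma~\ref{lem-sat}, take an $\eps_j$-thin set $R_j\subset Z_j$ such that $B_j'=B_j\cup(Z_j\setminus R_j)$ satisfies $\max(B_j')<\mu(B_j')+\eta_j$.
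\item[(d)] Apply Lemma~\ref{lem-tower} with $B=\emptyset$ and $D=K_j\setminus Z_{j+1}$. It gives $n_j'>j$ and an $\eps_j$-thin set $T_j\subset D$, with $\max(T_j)\le\eta_j$ and
\begin{equation}\label{burst}
\mu\big\{S_{n'_j}^{T_j}\ge(\kappa-2\eps_j)n'_j\big\}\ge e^{-n'_j(I(\nu)+1)} .
\end{equation}
\end{enumerate}
Set $B_{j+1}=B_j'\cup T_j$. It is disjoint from $Z_{j+1}$, and
\[
\max(B_{j+1})<\mu(B_j')+2\eta_j\le\mu(B_{j+1}\cup Z_{j+1}).
\]
The second inequality in \eqref{induct} persists by the choice of $\eps_j$.

Let $A=\bigcup_jB_j=\bigcup_j\big((Z_j\setminus R_j)\cup T_j\big)$. This set is open, and $0<\mu(A)\le\kappa/2$. Outside $K_j$ it coincides with $B_{j+1}$, so $\partial A\subset K$.

Let $m$ be larger than the depth of $Z_0$. In the expression of $A$, replace by $\emptyset$ each thin set whose parameter $M$ exceeds $m$. The result has depth at most $m$. Since $(a_m)$ is non-increasing, it differs from $A$ by a set of measure at most $3a_m\sum_j\eps_j$. Thus $e_m(A)=O(a_m)$.

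Let now $\mu(A)<s<\kappa$. By \eqref{burst},
\[
\limsup_n\frac1n\log\mu\{S_n^A\ge sn\}\ge-I(\nu)-1 .
\]
On the other hand, \eqref{induct} gives $\max(B_j\cup Z_j)\le\mu(A)+2\max(Z_j)$, which tends to $\mu(A)$. By (a), for large $j$ the event $\{S_{n_j}^A\ge sn_j\}$ therefore requires a visit to
\[
A\setminus(B_j\cup Z_j)\subset\bigcup_{i\ge j}(Z_{i+1}\cup T_i).
\]
This set has measure at most $4e^{-n_j^2}$. Hence $\mu\{S_{n_j}^A\ge sn_j\}\le4n_je^{-n_j^2}$, and
\[
\liminf_n\frac1n\log\mu\{S_n^A\ge sn\}=-\infty .
\]
By \eqref{convert}, $\Phi_A(u)$ exists for no $u\in(1/\kappa,1/\mu(A))$. This proves Theorem~\ref{th2}(1). \qed

\subsection{The case of a boundary with full pressure}
Assume that $\widetilde\CP_\phi(K)=\CP_\phi$. By compactness there is $z\in K$ such that $\widetilde\CP_\phi(K\cap V)=\CP_\phi$ for every clopen neighborhood $V$ of $z$.

A \emph{gap} for a clopen set $B$ is a quadruple $(t,\alpha,\nu,s)$, with $t>0$ and $\nu\in\CM$, such that
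\[
s<\nu(B\cup K),\qquad p_B(t)<-\alpha<ts-I(\nu).
\]
Since $p_B(t)\ge0$, this forces $s>0$ and $-t<\alpha<0$. Since $p_{B\cup T}(t)\le p_B(t)+t\max(T)$, a gap persists when we add a clopen set $T$ with $\max(T)$ small enough.

We create gaps by turning a prescribed ergodic measure into an almost equilibrium state. For continuous potentials this idea goes back to Israel \cite{Isr}.

\begin{lemma}\label{lem-gap}
Let $B$ be clopen with $z\notin B$, and let $j\ge0$ and $\eps>0$. There is a clopen set $Z'\subset K_j\setminus\{z\}$ with $\max(Z')<\eps$ such that $B\cup Z'$ has a gap with $t<\eps$.
\end{lemma}

\begin{proof}
Take a cylinder $Z\subset K_j\setminus(B\cup\{z\})$ with $\max(Z)<\eps$. Since $p_B'(0)=\mu(B)$, there is $t\in(0,\eps)$ with $p_B(t)<t\mu(B\cup Z)$. Recall that $I(\nu)\to0$ implies $\nu\to\mu$. By the choice of $z$, there is thus an ergodic $\nu$ such that
\[
\beta:=\nu\big(K\setminus(B\cup Z)\big)>0,\qquad p_B(t)<t\nu(B\cup Z)-I(\nu).
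\]
By inner regularity, there is a compact set $H\subset Z$ of $\nu$-generic points with
\[
p_B(t)<q:=t\nu(B\cup H)-I(\nu).
\]
No other ergodic measure charges $H$, so $\sup_{\rho\in\CM}\{t\rho(B\cup H)-I(\rho)\}=q$. When clopen sets $Z'\subset Z$ decrease to $H$, upper semi-continuity gives $p_{B\cup Z'}(t)\to q$. For one of them,
\[
p_{B\cup Z'}(t)<q+t\beta\le t\nu(B\cup Z'\cup K)-I(\nu),
\]
and we can choose $s$ and $\alpha$.
\end{proof}

We now explain how a gap is \emph{used}. To each gap we attach, once and for all, two numbers with
\[
-t<\lambda_1<\lambda_2<(\alpha-I(\nu))/s .
\]
Suppose that $B$ has this gap. Apply Lemma~\ref{lem-tower} with $D=K_j$, a small $\eta$ and a large $n$, and put $B'=B\cup T$ and $k=\lfloor sn\rfloor$. Then $r_{B'}^k\le n$ on a set of measure at least $e^{-n(I(\nu)+\eta)}$. This gives the first inequality in
\begin{equation}\label{osc}
\frac1k\log\int e^{\alpha r_{B'}^k}d\mu>\lambda_2,\qquad\frac1{k'}\log\int e^{\alpha r_{B'}^{k'}}d\mu<\lambda_1 .
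\end{equation}
The gap persists for $B'$, so by \eqref{chernoff} the second inequality holds for some $k'>k$.

For fixed $k$ and $\alpha<0$, replacing $B'$ by a Borel set $E$ changes $\int e^{\alpha r^k_{B'}}d\mu$ by at most $L\mu(E\sd B')+e^{\alpha L}$, for every $L$. So \eqref{osc} is stable under modifications of small enough measure. In particular we can remove from $T$ a small cylinder around $z$.

Starting from $\emptyset$, we now build an increasing sequence of clopen sets which avoid $z$. At step $j$ we add a clopen subset of $K_j$ whose $\max$ is less than $\eps_j$. This step either creates a gap with $t<\eps_j$, by Lemma~\ref{lem-gap}, or uses an earlier gap with $k>j$. We order the steps so that infinitely many gaps are created and each of them is used infinitely often.

After each step, only finitely many gaps and inequalities \eqref{osc} have been recorded. We can thus choose the $\eps_j$, with $\sum_j\eps_j<1$, so small that each gap persists at all later steps, and each inequality \eqref{osc} survives all the later additions together.

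The union $A$ is open, $0<\mu(A)<1$ and $\partial A\subset K$. For each gap, the sequence $\frac1k\log\int e^{\alpha r_A^k}d\mu$ is infinitely often above $\lambda_2$ and infinitely often below $\lambda_1$. The corresponding values of $\alpha$ tend to $0$. So $\Psi_A$ exists on no neighborhood of $0$, and Theorem~\ref{th2} is proved. \qed

\begin{thebibliography}{99}

\bibitem{Bow} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BD} W. Bryc and A. Dembo, \emph{Large deviations and strong mixing}, Ann. Inst. H. Poincar\'e Probab. Statist. 32 (1996), 549--569.

\bibitem{BSm} W. Bryc and W. Smolenski, \emph{On the convergence of averages of mixing sequences}, J. Theoret. Probab. 6 (1993).

\bibitem{BS} L. A. Bunimovich and Y. Su, \emph{Statistical properties for irregular observables in slowly mixing hyperbolic systems}, arXiv:2608.15569.

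\bibitem{CL} J.-R. Chazottes and R. Leplaideur, \emph{Fluctuations of the $N$th return time for Axiom A diffeomorphisms}, Discrete Contin. Dyn. Syst. 13 (2005).

\bibitem{GW} P. W. Glynn and W. Whitt, \emph{Large deviations behavior of counting processes and their inverses}, Queueing Systems 17 (1994).

\bibitem{Isr} R. B. Israel, \emph{Convexity in the theory of lattice gases}, Princeton Univ. Press, 1979.

\bibitem{Kif} Y. Kifer, \emph{Large deviations in dynamical systems and stochastic processes}, Trans. Amer. Math. Soc. 321 (1990), 505--524.

\bibitem{Leo} V. P. Leonov, \emph{On the dispersion of time-dependent means of a stationary stochastic process}, Theory Probab. Appl. 6 (1961).

\bibitem{LS} R. Leplaideur and B. Saussol, \emph{Large deviations for return times in non-rectangle sets for Axiom A diffeomorphisms}, arXiv:0712.0527; Discrete Contin. Dyn. Syst. 22 (2008). We refer to the arXiv version.

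\bibitem{OP} S. Orey and S. Pelikan, \emph{Large deviation principles for stationary processes}, Ann. Probab. 16 (1988), 1481--1495.

\bibitem{PaPo} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{PP} Ya. B. Pesin and B. S. Pitskel, \emph{Topological pressure and the variational principle for noncompact sets}, Funct. Anal. Appl. 18 (1984).

\bibitem{RY} L. Rey-Bellet and L.-S. Young, \emph{Large deviations in non-uniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems 28 (2008).

\bibitem{Sar} O. Sarig, \emph{Subexponential decay of correlations}, Invent. Math. 150 (2002), 629--653.

\end{thebibliography}

\end{document}
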